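\documentclass[a4paper,12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)},noitemsep}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Filt}{\mathcal{F}\mathit{ilt}}
\newcommand{\Grad}{\mathcal{G}\mathit{rad}}
\newcommand{\Map}{\mathcal{M}\mathit{ap}}
\newcommand{\St}{\mathcal{S}\mathit{t}}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\B}{\mathrm{B}}
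\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}

\title{A short proof of the Mackey formula for smooth stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bu and Hennecart proved a Mackey formula for parabolic induction and
restriction of sheaves on smooth stacks with good or adequate moduli spaces.
We give a simpler proof, in the same generality and with the same order and
twists. The order of the Mackey filtration comes from an identity which writes
the jump of the inner product of two filtrations under specialization as a sum
of squares. The graded pieces come from the contraction principle.
The proof involves no reductive groups beyond tori and $\GL_n$, and uses neither
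Luna's finiteness theorem nor the Bia{\l}ynicki-Birula decomposition.
\end{abstract}

\tableofcontents

\section{Introduction}

A Mackey formula describes the restriction of an induced object.
The answer is built from terms in which the two operations occur in the
opposite order, with one term for each relative position of the two subgroups
involved. For sheaves, such formulas occur in Lusztig's construction of
quantum groups from quivers \cite{Lus} and in Gunningham's generalized Springer
theory \cite{Gun}.

Following a cohomological formula of Hennecart \cite{Hen}, Bu and Hennecart
\cite{BH} found a common generalization of these results. They replace the
cocharacters of a group by the elements $\lambda$ of the \emph{component
lattice} $\CL(\X)$ of a stack $\X$ \cite{BHIK,HL}. Such an element determines
stacks of graded and filtered points, and a pair of functors:
\[
  \X_\lambda \xleftarrow{\ q_\lambda\ } \X_\lambda^+
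  \xrightarrow{\ p_\lambda\ } \X \ , \qquad
  \Ind_\lambda = (p_\lambda)_!\, q_\lambda^* \ , \qquad
  \Res_\lambda = (q_\lambda)_!\, p_\lambda^* \ .
\]
This paper gives a new proof of their main theorem.

\begin{theorem*}[Bu--Hennecart; Theorem~\ref{thm-mackey} below]
Suppose that $\X$ is smooth and satisfies Assumption~\ref{ass-stack}, and fix a
sheaf theory as in Assumption~\ref{ass-six}. For all
$\lambda, \mu \in \CL(\X)$, the functor $\Res_\mu \circ \Ind_\lambda$ has a
finite filtration, indexed by the relative positions $i$ of $\lambda$ and
$\mu$, such that
\[
  \mathrm{gr}_i (\Res_\mu \circ \Ind_\lambda) \simeq
  \Ind_{\lambda_i} \circ \langle -d_i \rangle \circ \Res_{\mu_i} \ .
\]
Here $\langle - \rangle$ is the Tate twist, and $\lambda_i$, $\mu_i$, $d_i$ are
given by Definition~\ref{def-position}.
\end{theorem*}

We keep the plan of \cite{BH}, which is to stratify the Steinberg stack
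$\X_\lambda^+ \times_\X \X_\mu^+$ and then compute the contribution of each
stratum. We replace the main argument in both steps.

In the first step, the strata are easy to find. Locally on its moduli space,
$\X$ is affine over $\B\GL_n$, and one pulls back the Bruhat cells. The
difficulty is to order the strata globally. This is done using a norm on
$\CL(\X)$, which need not come from $\GL_n$. In \cite{BH}, the norm is compared
with the Bruhat order by passing to finer charts $V/G$, with $G$ a linearly
reductive group scheme. That comparison uses the structure theorems
\cite[Theorems~9.9 and~10.4]{AHR}, Luna's finiteness theorem \cite{Luna} as
extended by Ib\'a\~nez N\'u\~nez \cite{IN}, and a root computation for possibly
disconnected groups. We stay in the original chart. For filtrations $F, G$ over
a discrete valuation ring with fraction field $K$ and residue field $k$, we
specialize the sequence $G$, $F + G$, $2F + G, \dotsc$, and a telescoping sum
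gives
\[
  \langle F, G \rangle_k - \langle F, G \rangle_K
  = \tfrac12 \sum_m \| v_m \|^2 \ .
\]
The right-hand side can vanish only if the Bruhat cell does not change
(Lemma~\ref{lem-squares}), and this determines the order.

In the second step, \cite{BH} shows that a comparison map from each stratum to a
fibre product is cohomologically contractible. This takes another reduction to
charts and Mayeux's multigraded Bia{\l}ynicki-Birula theorem \cite{May}. We do
not introduce that map. The contraction principle (Lemma~\ref{lem-contraction})
turns the relevant pushforwards into pullbacks, so that we only have to commute
two pullbacks. This step uses no charts and no descent.

Both lemmas are proved in full, and both have precedents. For the inner product
defined by a rank function on a modular lattice, the inequality
$\langle F, G \rangle_K \leq \langle F, G \rangle_k$ follows from Cornut
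\cite[\S 2.3]{CorHN}. See also \cite{CorFB} for inner products of filtrations on
reductive groups. Cornut's argument in \cite{CorHN} uses an explicit formula in
terms of ranks, which an arbitrary norm on a stack does not have. Ours adapts the
classical proof of the triangle inequality in a building \cite[Chapter~11]{AB},
in which a segment is cut into pieces lying in chambers. The contraction
principle goes back to Springer \cite{Spr} and Braden \cite{Bra}. It was proved
for D-modules on stacks by Drinfeld and Gaitsgory \cite[Theorem~C.5.3]{DG}; see
also \cite{KPS,Ric}. We give a version of the usual homotopy argument which needs
only our axioms. The resulting compatibility of restriction with smooth pullback
also appears in work of Descombes \cite{Des}, who derives it from a relative
Bia{\l}ynicki-Birula theorem.

Besides the foundations recalled in \S\ref{sec-background}, we quote the Bruhat
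decomposition of $\GL_n$ and the existence of the charts over $\B\GL_n$. Both are
also used in \cite{BH}. No result of \cite{BH} is assumed.

\subsection*{AI declaration}

The arguments and the text of this paper were produced by an AI system.

\section{Background}
\label{sec-background}

We fix a noetherian algebraic space $S$. Stacks are algebraic, quasi-separated
and locally of finite type over $S$, and have affine stabilizers and separated
diagonal.

\subsection{The component lattice}

The material of this subsection comes from \cite{HL,BHIK}, and the notation
follows \cite{BH}.

\begin{definition}[Graded and filtered points]
\label{def-filt}
Put $\Theta = \mathbb{A}^1 / \Gm$, and for a stack $\X$, put
\[
  \Grad^r(\X) = \Map(\B\Gm^r, \X) \ , \qquad
  \Filt^r(\X) = \Map(\Theta^r, \X) \ .
\]
We omit $r$ when it is $1$. Restriction to the open point, restriction to the
origin, and composition with $\Theta^r \to \B\Gm^r$ give morphisms
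\[
  p \colon \Filt^r(\X) \to \X \ , \quad
  q \colon \Filt^r(\X) \to \Grad^r(\X) \ , \quad
  s \colon \Grad^r(\X) \to \Filt^r(\X) \ ,
\]
with $qs \simeq \id$. A \emph{filtration} of a point $x \in \X(T)$ is a lift of
$x$ to $\Filt(\X)$.
\end{definition}

These mapping stacks are again stacks in our sense, and $q$ and $s$ induce
inverse bijections on connected components
\cite[\S 1.1 and Lemma~1.3.8]{HL}.

If $\X$ is smooth, then $\Grad(\X)$, $\Filt(\X)$ and $q$ are smooth. At a graded
point $y$ and at $s(y)$, their tangent complexes are the parts of
$y^* \mathbb{T}_\X$ of weight $0$, $\geq 0$ and $> 0$, respectively. This is the
deformation theory of mapping stacks \cite[\S 1.2]{HL}. There are no obstructions,
because $\mathbb{T}_\X$ has amplitude in $[-1, 0]$ and taking global sections is
exact on $\Theta$ and $\B\Gm$ over an affine base.

\begin{definition}[Component lattice and relative positions]
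\label{def-position}
The \emph{component lattice} $\CL(\X)$ is the contravariant functor
$\mathbb{Z}^r \mapsto \pi_0(\Grad^r(\X))$. We write $\lambda \in \CL(\X)$ for an
element of $\pi_0(\Grad(\X))$, and $\X_\lambda$, $\X_\lambda^+$ for the
associated components of $\Grad(\X)$, $\Filt(\X)$. On these components, the
morphisms above are called $p_\lambda$, $q_\lambda$, $s_\lambda$.

A \emph{relative position} of $\lambda, \mu \in \CL(\X)$ is an element
$i \in \CL(\X)(\mathbb{Z}^2)$ whose restrictions to the two axes are $\lambda$
and $\mu$. Let $I$ be the set of these. The component
$\X^i \subset \Grad^2(\X)$ is a component of both $\Grad(\X_\lambda)$ and
$\Grad(\X_\mu)$, so it defines $\mu_i \in \CL(\X_\lambda)$ and
$\lambda_i \in \CL(\X_\mu)$. For smooth $\X$, the pullback $\mathbb{T}^i$ of
$\mathbb{T}_\X$ to $\X^i$ is a $\mathbb{Z}^2$-graded perfect complex, and we set
\[
  d_i = \rank \mathbb{T}^i_{>0,\,>0} \ .
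\]
\end{definition}

\begin{definition}[Norms]
A \emph{quadratic norm} on $\CL(\X)$ assigns to each element of
$\CL(\X)(\mathbb{Z}^r)$ a positive semidefinite symmetric bilinear form on
$\mathbb{R}^r$, compatibly with pullback along maps
$\mathbb{Z}^{r'} \to \mathbb{Z}^r$. The form must be definite if the element is
represented by a homomorphism $\Gm^r \to \mathrm{Aut}(x)$ over a field with
finite kernel. For $i \in I$, we write $\langle \lambda, \mu_i \rangle$ for the
inner product of the two basis vectors under the form attached to $i$.
\end{definition}

Thus a cocharacter of a stabilizer has norm zero only if it is trivial. Norms
pull back along representable morphisms.

\subsection{Six-functor formalisms}

\begin{assumption}
\label{ass-six}
We are given a six-functor formalism $\D$ \cite{Sch} on stacks of finite type
over $S$, valued in presentable stable $\infty$-categories, with $f^*$, $f_*$,
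$f_!$, $f^!$ defined for every $f$. We are also given an invertible object of
$\D(S)$, and $\langle n \rangle$ denotes tensoring with its $n$-th power. We
require the following.
\begin{enumerate}
\item For $\pr \colon \mathbb{A}^1 \times \Y \to \Y$, the functor $\pr^*$ is
  fully faithful.
\item If $f$ is smooth of relative dimension $n$, then
  $f^! \simeq f^* \langle n \rangle$.
\item For a closed immersion $\iota$ with open complement $j$, we have
  $\iota_! \simeq \iota_*$ and $j^! \simeq j^*$, and the counit and unit form an
  exact triangle $\iota_* \iota^! \to \id \to j_* j^!$.
\end{enumerate}
\end{assumption}

These conditions are among the axioms of \cite{BH}. Taking left adjoints in (iii)
gives the exact triangle $j_! j^* \to \id \to \iota_* \iota^*$. Twists commute
with all pullbacks and pushforwards.

\begin{definition}[Induction and restriction]
When $\X$, $\X_\lambda$ and $\X_\lambda^+$ are of finite type, set
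\[
  \Ind_\lambda = (p_\lambda)_!\, q_\lambda^* \ , \quad
  \Res_\lambda = (q_\lambda)_!\, p_\lambda^* \ , \quad
  \Ind'_\lambda = (p_\lambda)_*\, q_\lambda^! \ , \quad
  \Res'_\lambda = (q_\lambda)_*\, p_\lambda^! \ .
\]
Then $\Ind_\lambda \dashv \Res'_\lambda$ and $\Res_\lambda \dashv \Ind'_\lambda$.
\end{definition}

\section{The Steinberg stack}
\label{sec-steinberg}

\subsection{Definition and the linear case}

\begin{definition}[Steinberg stack]
Setting all coordinates but one equal to $1$ defines a morphism
\begin{equation}
\label{eq-forget}
  \Filt^r(\X) \longrightarrow
  \Filt(\X) \times_\X \dotsb \times_\X \Filt(\X)
  \qquad (r \text{ factors}).
\end{equation}
Filtrations $F_1, \dotsc, F_r$ of a point $x \in \X(T)$ are \emph{compatible} if
they lift along \eqref{eq-forget}. The \emph{Steinberg stack} of
$\lambda, \mu \in \CL(\X)$ is $\St = \X_\lambda^+ \times_\X \X_\mu^+$. Its
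preimage in $\Filt^2(\X)$ has one component $\St^i$ for each $i \in I$, and
\eqref{eq-forget} restricts to morphisms $j_i \colon \St^i \to \St$.
\end{definition}

\begin{example}[The Bruhat decomposition]
\label{eg-bruhat}
A filtration of a point of $\B\GL_n$ is a finite decreasing
$\mathbb{Z}$-filtration of a vector bundle by subbundles. A basis $(e_l)$ is
\emph{adapted} to it, with weights $f = (f_l) \in \mathbb{Z}^n$, if the $a$-th
step is spanned by the $e_l$ with $f_l \geq a$. Filtrations with a common adapted
basis are compatible, as they come from a sum of line bundles on $\Theta^r$.

Over a field, any two filtrations have a common adapted basis. The multiset
$w = \{ (f_l, g_l) \}$ of pairs of weights is independent of the basis, and we
call it their \emph{type}. For $r = 2$, the morphism \eqref{eq-forget} is the
disjoint union over all types of the morphisms
\[
  \B(P_f \cap P_g) \longrightarrow P_f \backslash \GL_n / P_g \ ,
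\]
where $P_f$, $P_g$ are the stabilizers of the two filtrations
\cite[Theorem~1.4.7]{HL}. The Bruhat decomposition says that these are
immersions, and that their images, the \emph{Bruhat cells}, partition the target.
It holds over any base \cite[Expos\'e~XXVI, \S 4.5]{SGA3}. The boundary of the
cell of type $w$ meets only cells of types $w' \prec w$, where $\prec$ is the
strict Bruhat order.
\end{example}

Call $\X$ \emph{linear} if it is equipped with an affine morphism to $\B\GL_n$.
Each point of $\X$ then has an underlying vector bundle, and we use it to speak of
adapted bases, weights and types. The next lemma is the standard codimension-two
argument for such stacks; compare \cite[\S 5.1]{HL}.

\begin{lemma}
\label{lem-hartogs}
Let $\X$ be linear.
\begin{enumerate}
\item The morphism \eqref{eq-forget} is a monomorphism, and is a base change of
  the same morphism for $\B\GL_n$. In particular, filtrations with a common
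  adapted basis are compatible.
\item Let $R$ be a discrete valuation ring with fraction field $K$, and let
  $x \in \X(R)$. Every filtration of $x_K$ extends uniquely to a filtration
  of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u \colon \mathcal{U} \to \mathcal{W}$ be an open immersion with
$u_* \mathcal{O}_{\mathcal{U}} = \mathcal{O}_{\mathcal{W}}$. Then a section over
$\mathcal{U}$ of an affine morphism to $\mathcal{W}$ extends uniquely. This
applies to lifts to $\X$ of a given morphism $\mathcal{W} \to \B\GL_n$, and to
isomorphisms between vector bundles on $\mathcal{W}$.

For (i), take $\mathcal{W} = \Theta^r_T$, and let $\mathcal{U}$ be the locus where
at most one coordinate vanishes. It consists of $r$ copies of $\Theta_T$ glued
along the open substack $T$, so \eqref{eq-forget} is restriction from
$\mathcal{W}$ to $\mathcal{U}$. For (ii), extend the filtration of the vector
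bundle by saturation, and take $\mathcal{W} = \Theta_R$ and
$\mathcal{U} = \Theta_K \cup \Spec R$.
\end{proof}

\begin{definition}[Inner products of filtrations]
\label{def-inner}
Let $\X$ be linear and carry a quadratic norm. Compatible filtrations
$F_1, \dotsc, F_r$ over a connected scheme determine a component of
$\Filt^r(\X)$, hence a positive semidefinite form on $\mathbb{R}^r$. We denote the
basis vectors again by $F_1, \dotsc, F_r$. The form is unchanged by base change.

Composition with a monomial map $\Theta^{r'} \to \Theta^r$ pulls the form back
along the matrix of exponents. Indeed, this is clear on the image of $s$, which
meets every component. In particular, $\langle F_a, F_b \rangle$ depends only on
$F_a$ and $F_b$. It is defined for any two filtrations over a field, and equals
$\langle \lambda, \mu_i \rangle$ at the points of $\St^i$.
\end{definition}

\subsection{The Bruhat stratification}
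\label{subsec-strat}

The following hypotheses are those of \cite{BH}.

\begin{assumption}
\label{ass-stack}
The stack $\X$ is of finite type over $S$, and one of the following holds.
\begin{enumerate}
\item The base $S$ has characteristic $0$, there is a good moduli space
  $\X \to X$, and a quadratic norm on $\CL(\X)$ is given.
\item There is an adequate moduli space $\X \to X$ with $X$ of finite type over
  $S$, and a presentation $\X = Y / \GL_n$ is given, with $Y$ an algebraic space.
\end{enumerate}
\end{assumption}

In case (ii), a norm can be pulled back from $\B\GL_n$. So in both cases the
stacks $\X_\lambda$ and $\X_\lambda^+$ are of finite type
\cite[Proposition~3.8.2 and Lemma~1.3.8]{HL}, and hence so is $\St$.

A morphism $\Theta^r_T \to X$ factors uniquely through $T$, by the universal
property of good moduli spaces \cite[Theorem~6.6]{Alp13}. Thus $\Filt^r(\X)$ may
be formed over $X$ instead of $S$, and commutes with base change on $X$. We need
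only one property of the moduli space:
\begin{equation}
\label{eq-charts}
  \text{over $X$, the stack $\X$ is \'etale locally linear in case (i),
  and linear in case (ii).}
\end{equation}
In case (i), this is \cite[Theorem~6.1]{AHR}, which gives an \'etale cover of $X$
by affine schemes over which $\X$ has the form $\Spec A / \GL_n$. In case (ii),
$Y \to X$ is an adequately affine morphism of algebraic spaces, and such
morphisms are affine \cite[Theorem~4.3.1]{Alp14}.

Call a total order on $I$ \emph{admissible} if $i' < i$ holds whenever
\[
  \langle \lambda, \mu_{i'} \rangle > \langle \lambda, \mu_i \rangle
  \quad \text{in case (i),} \qquad\qquad
  w_{i'} \prec w_i \quad \text{in case (ii),}
\]
where $w_i$ is the type of the points of $\St^i$. Such orders exist, and they are
the ones considered in \cite{BH}.

\begin{theorem}[Bruhat stratification]
\label{thm-strat}
Under Assumption~\ref{ass-stack}, the set $I$ is finite, and the $j_i$ are
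immersions whose images partition $\St$. For any admissible order,
$\St^{\geq i} = \bigcup_{i' \geq i} \St^{i'}$ is open in $\St$, and $\St^i$ is
closed in $\St^{\geq i}$.
\end{theorem}

\begin{proof}
Since $X$ is quasi-compact, the assertions can be checked after pulling back
$\St$ and the $\St^i$ to finitely many \'etale charts of $X$. So by
\eqref{eq-charts} we may assume that $\X$ is linear, allowing the $\St^i$ to
become disconnected or empty. In case (ii) we keep the given presentation.

By Lemma~\ref{lem-hartogs}(i), $\coprod_i \St^i$ is the disjoint union of the
preimages in $\St$ of the Bruhat cells. As $\St$ is noetherian, this union has
finitely many connected components, and they are locally closed substacks which
partition $\St$. Let $Z \subset \St^i$ be one of them, and let
$z \in \overline{Z} \setminus Z$ lie in $\St^{i'}$. We claim that $i' < i$.

Since $Z$ is closed in the preimage of its cell, the type of $z$ is strictly
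smaller than that of $Z$. This proves the claim in case (ii). In case (i), choose
a discrete valuation ring $R$ and a morphism $\Spec R \to \St$ sending the generic
point into $Z$ and the closed point to $z$. One exists because $\St$ has a
noetherian atlas. Lemma~\ref{lem-squares} below gives
$\langle \lambda, \mu_{i'} \rangle > \langle \lambda, \mu_i \rangle$, so again
$i' < i$.

By the claim, $\bigcup_{i' < i} \St^{i'}$ is closed, and the components of
$\St^i$ are disjoint closed substacks of its complement.
\end{proof}

\begin{lemma}[Specialization]
\label{lem-squares}
Let $\X$ be linear, with any quadratic norm. Let $R$ be a discrete valuation ring
with fraction field $K$ and residue field $k$, and let $F, G$ be filtrations of
$x \in \X(R)$. Then
\[
  \langle F, G \rangle_k \geq \langle F, G \rangle_K \ ,
\]
and equality implies that $(F, G)$ has the same type over $k$ and over $K$.
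\end{lemma}

\begin{proof}
Over $K$, choose a basis adapted to $F$ and $G$, with weights $f_l$ and $g_l$.
Composing $G$ with $t \mapsto t^N$, for $N > 0$, multiplies its weights and both
inner products by $N$. So we may assume that every non-zero difference
$f_l - f_{l'}$ divides all the weights of $G$.

For each integer $m \geq 0$, compose the morphism $\Theta^2_K \to \X$ given by
$(F, G)$ with $t \mapsto (t^m, t)$. Extend the result to a filtration $H_m$ of $x$
by Lemma~\ref{lem-hartogs}(ii). Then $H_0 = G$. Over $K$, the filtration $H_m$ has
weights $m f_l + g_l$, and by Definition~\ref{def-inner},
\begin{equation}
\label{eq-generic}
  \| H_{m+1} - H_m \|_K^2 = \| F \|^2
  = \langle F, H_{m+1} \rangle_K - \langle F, H_m \rangle_K \ .
\end{equation}
Here $\| F \|$ is the same over $K$ and $k$, since $\Spec R$ is connected.

By the divisibility assumption, each function
$u \mapsto u (f_l - f_{l'}) + g_l - g_{l'}$ is constant or has its zero at an
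integer. So if we order the basis by decreasing $(m + \frac12) f_l + g_l$, the
weights of both $H_m$ and $H_{m+1}$ are weakly decreasing. Thus these two
filtrations are refined by a single complete flag over $K$, and by saturation
also over $R$. The same holds for $F$ and $H_M$, for a fixed integer
$M > \max |g_l - g_{l'}|$. A complete flag over $R$ has an adapted basis, and so
does any pair of flags over $k$. Lemma~\ref{lem-hartogs}(i) therefore gives:
\begin{enumerate}[label=(\alph*)]
\item The pairs $(H_m, H_{m+1})$ and $(F, H_M)$ are compatible over $R$. Hence
  each has the same inner products and type over $k$ as over $K$.
\item The triple $(F, H_m, H_{m+1})$ has a common adapted basis over $k$, and is
  compatible there.
\end{enumerate}

In the space $\mathbb{R}^3$ attached to the triple in (b), put
$v_m = H_{m+1} - H_m - F$. Also put
$\delta_m = \langle F, H_m \rangle_k - \langle F, H_m \rangle_K$. By (a) and
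\eqref{eq-generic}, we have $\| H_{m+1} - H_m \|_k^2 = \| F \|^2$, so that
\[
  \tfrac12 \| v_m \|^2
  = \| F \|^2 - \langle F, H_{m+1} \rangle_k + \langle F, H_m \rangle_k
  = \delta_m - \delta_{m+1} \ .
\]
Since $\delta_M = 0$ by (a), summation gives
\begin{equation}
\label{eq-squares}
  \langle F, G \rangle_k - \langle F, G \rangle_K
  = \tfrac12 \sum_{m=0}^{M-1} \| v_m \|^2 \geq 0 \ .
\end{equation}

Suppose that equality holds. For $m < M$, the cocharacter $v_m$ then has norm
zero, so it is trivial. Hence, in the basis from (b), the weights of $H_{m+1}$ are
the sums of those of $F$ and $H_m$. So over $k$, just as over $K$, the type of
$(F, H_m)$ is obtained from that of $(F, H_{m+1})$ by $(a, b) \mapsto (a, b - a)$.
The types over $k$ and $K$ agree for $m = M$ by (a), and therefore for $m = 0$.
\end{proof}

\section{The Mackey formula}

\subsection{The contraction principle}

\begin{lemma}[Contraction]
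\label{lem-contraction}
Let $\Y$ be a stack, and let $\nu \in \CL(\Y)$ be such that $\Y_\nu^+$ is of finite
type. Under Assumption~\ref{ass-six}, we have $(q_\nu)_* \simeq s_\nu^*$.
\end{lemma}

\begin{proof}
Write $q, s$ for $q_\nu, s_\nu$. The multiplication
$\mathbb{A}^1 \times \Theta \to \Theta$ induces a morphism
$a \colon \mathbb{A}^1 \times \Y_\nu^+ \to \Y_\nu^+$, which restricts to $sq$ at
$0$ and to $\id$ at $1$. The multiplication fixes the origin, lies over $\B\Gm$,
and is isomorphic to the projection over $\Gm \subset \mathbb{A}^1$. Hence
\begin{equation}
\label{eq-action}
  q \circ a \simeq q \circ \pr \ , \qquad
  a \circ (\id \times s) \simeq s \circ \pr \ , \qquad
  a|_{\Gm} \simeq \pr|_{\Gm} \ .
\end{equation}

Fix $A \in \D(\Y_\nu)$ and $B \in \D(\Y_\nu^+)$. For a morphism $g$ with target
$\Y_\nu^+$, consider the abelian group $\Gamma(g) = \Hom(g^* q^* A, g^* B)$. The
unit $q_* \to q_* s_* s^* \simeq s^*$ induces on $\Hom(A, -)$ the pullback map
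$\Gamma(\id) \to \Gamma(s)$, so it suffices to show that this map is bijective.
Pulling back to $0$ and $1$, and along $s$, gives a commutative diagram
\[
\begin{tikzcd}
  \Gamma(sq) \ar[d] & \Gamma(a) \ar[l, "e"'] \ar[r] \ar[d] & \Gamma(\id) \ar[d] \\
  \Gamma(s) & \Gamma(s \circ \pr) \ar[l, "\sim"'] \ar[r, "\sim"] & \Gamma(s)
  \rlap{ .}
\end{tikzcd}
\]
The bottom arrows are bijective because $\pr^*$ is fully faithful.

The map $e$ is bijective too. To see this, let $j$ be the inclusion of
$\Gm \times \Y_\nu^+$. By localization, it is enough that
$\Hom(a^* q^* A, j_! j^* a^* B[n])$ vanishes for all $n$. By \eqref{eq-action},
this group is isomorphic to $\Hom(\pr^* q^* A, j_! j^* \pr^* B[n])$. The latter
vanishes by localization again, since restriction to $0$ is bijective on morphisms
between objects in the image of $\pr^*$.

The composite $\Gamma(\id) \to \Gamma(a) \xrightarrow{e} \Gamma(sq)$ is injective,
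as its first map is split by restriction to $1$. It factors through $\Gamma(s)$,
so $\Gamma(\id) \to \Gamma(s)$ is injective. Finally, the left vertical arrow has
the section $q^*$. It is thus surjective, and the diagram shows that the other two
vertical arrows are surjective as well.
\end{proof}

\subsection{The Mackey formula}

\begin{theorem}[Mackey formula]
\label{thm-mackey}
Let $\X$ be smooth over $S$, let Assumptions~\ref{ass-six} and~\ref{ass-stack}
hold, and let $\lambda, \mu \in \CL(\X)$. Give $I$ any admissible order. Then
$\Res_\mu \circ \Ind_\lambda$ has a finite filtration indexed by $(I, \geq)$, and
$\Res'_\mu \circ \Ind'_\lambda$ has one indexed by $(I, \leq)$, with
\begin{align*}
  \mathrm{gr}_i (\Res_\mu \circ \Ind_\lambda)
  & \simeq \Ind_{\lambda_i} \circ \langle -d_i \rangle \circ \Res_{\mu_i} \ , \\
  \mathrm{gr}_i (\Res'_\mu \circ \Ind'_\lambda)
  & \simeq \Ind'_{\lambda_i} \circ \langle d_i \rangle \circ \Res'_{\mu_i} \ .
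\end{align*}
\end{theorem}

\begin{proof}
Admissibility and the integers $d_i$ are symmetric in $\lambda$ and $\mu$. So the
first statement follows from the second by exchanging $\lambda$ and $\mu$ and
taking left adjoints.

Let $\phi \colon \St \to \X_\lambda$ and $\psi \colon \St \to \X_\mu$ be the
natural morphisms. Base change gives
$\Res'_\mu \circ \Ind'_\lambda \simeq \psi_* \phi^!$. By Theorem~\ref{thm-strat}
and localization, the identity functor of $\D(\St)$ has a filtration indexed by
$(I, \leq)$ with pieces $(j_i)_* j_i^!$. Hence $\psi_* \phi^!$ has a filtration
with pieces $(\psi j_i)_* (\phi j_i)^!$.

Consider the nine stacks $\Map(\Xi \times \Xi', \X)$, where each of $\Xi, \Xi'$ is
$S$, $\Theta$ or $\B\Gm$. Their components determined by $i$ form a commutative
diagram
\[
\begin{tikzcd}[column sep=large]
  \X_\lambda
  & (\X_\lambda)^+_{\mu_i} \ar[l, "p_{\mu_i}"'] \ar[r, "q_{\mu_i}"]
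  & \X^i
  \\
  \X_\lambda^+ \ar[u, "q_\lambda"] \ar[d, "p_\lambda"']
  & \St^i \ar[l] \ar[d] \ar[u, "\tilde q_\lambda"] \ar[r, "\tilde q_\mu"]
  & (\X_\mu)^+_{\lambda_i} \ar[u, "q_{\lambda_i}"'] \ar[d, "p_{\lambda_i}"]
  \\
  \X
  & \X_\mu^+ \ar[l, "p_\mu"] \ar[r, "q_\mu"']
  & \X_\mu \rlap{ ,}
\end{tikzcd}
\]
in which $\phi j_i \simeq p_{\mu_i} \tilde q_\lambda$ and
$\psi j_i \simeq p_{\lambda_i} \tilde q_\mu$. The stacks in the upper right square
are retracts of $\St^i$, so they are of finite type. Each row and each column is a
component of $\Y \leftarrow \Filt(\Y) \to \Grad(\Y)$ for a smooth stack $\Y$. In
particular, $\tilde q_\lambda$ and $q_{\lambda_i}$ are smooth, and
\begin{equation}
\label{eq-dim}
  \dim \tilde q_\lambda - \dim q_{\lambda_i}
  = \rank \mathbb{T}^i_{>0,\,\geq 0} - \rank \mathbb{T}^i_{>0,\,0} = d_i \ .
\end{equation}

Let $\tilde s_\mu$ be the section $s$ of $\tilde q_\mu$. We have
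$\tilde q_\lambda \tilde s_\mu \simeq s_{\mu_i} q_{\lambda_i}$, since both are
induced by the natural morphism $\B\Gm \times \Theta \to \Theta \times \B\Gm$.
Lemma~\ref{lem-contraction}, applied to the upper two rows, now gives
\[
  (\tilde q_\mu)_*\, \tilde q_\lambda^*
  \simeq \tilde s_\mu^*\, \tilde q_\lambda^*
  \simeq q_{\lambda_i}^*\, s_{\mu_i}^*
  \simeq q_{\lambda_i}^*\, (q_{\mu_i})_* \ .
\]
By Assumption~\ref{ass-six}(ii) and \eqref{eq-dim}, we conclude that
\[
  (\psi j_i)_* (\phi j_i)^!
  \simeq (p_{\lambda_i})_*\, (\tilde q_\mu)_*\, \tilde q_\lambda^!\, p_{\mu_i}^!
  \simeq (p_{\lambda_i})_*\, q_{\lambda_i}^!\, (q_{\mu_i})_*\, p_{\mu_i}^!\,
  \langle d_i \rangle \ ,
\]
which is $\Ind'_{\lambda_i} \circ \langle d_i \rangle \circ \Res'_{\mu_i}$.
\end{proof}

The statement in \cite{BH} has two further clauses, which follow as explained
next.

\begin{remark}[Hall category and finite subcategories]
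The Hall category \cite[\S 6.3]{BHIK} is another way to index the same
correspondences. Each object $\alpha$ gives a component $\X_\alpha$ of
$\Grad(\X)$, and the morphisms out of $\alpha$ give the correspondences attached
to elements of $\CL(\X_\alpha)$. The formula for two morphisms out of $\alpha$ is
thus Theorem~\ref{thm-mackey} for $\X_\alpha$. This stack is smooth, and it is
affine over $\X$. Indeed, over a linear chart $Y / \GL_n$, it is a finite disjoint
union of components of stacks $Y^f / L_f$ \cite[Theorem~1.4.7]{HL}, where the
fixed locus $Y^f \subset Y$ of a cocharacter $f$ is closed and its centralizer
$L_f$ has affine quotient $\GL_n / L_f$. So $\X_\alpha$ inherits the norm and
property \eqref{eq-charts}, and the proof applies to it.

Next, suppose that stable full subcategories $\D_{\mathrm{c}} \subset \D$ are
preserved by twists, inductions and restrictions. Then the graded pieces preserve
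them, and hence so does every step of the two filtrations.
\end{remark}

\begin{remark}[D-modules]
For arbitrary D-modules in characteristic $0$, the functors $f^*$ and $f_!$ are
only partially defined. In that setting, Lemma~\ref{lem-contraction}, including
the existence of $s_\nu^*$, is \cite[Theorem~C.5.3]{DG}. The other $*$-pullbacks
in the proof of the formula for $\Res'_\mu \circ \Ind'_\lambda$ are along smooth
morphisms, so that proof still applies. The left adjoints needed for the other
formula exist by Braden's theorem and the properness of the maps $p$, as recalled
in \cite[\S 2.2]{BH}.
\end{remark}

\section{Examples}

We illustrate the two steps of the proof.

\begin{example}[Two lines in a plane]
Take $\X = \B\GL_2$, and let $\varpi$ be a uniformizer of $R$. Let $F$ and $G$ have
weights $1$ and $0$, with weight $1$ on the lines spanned by $e_1$ and
$e_1 + \varpi e_2$, respectively. These lines are distinct over $K$ and equal over
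$k$. In the basis $(e_1, e_2)$ over $k$, the filtrations $F$ and $H_0$ have weights
$(1, 0)$, while $H_m$ has weights $(m, 1)$ for $m \geq 1$. So $v_0$ is the coroot
$(-1, 1)$, and the other $v_m$ are trivial. For any norm, \eqref{eq-squares} says
that the inner product jumps by half the squared length of the coroot.
\end{example}

\begin{example}[Linear quotients]
Let $V$ be a representation of a split reductive group $G$ over a field, and take
$\X = V / G$. A relative position is represented by a pair of commuting
cocharacters, which grades $V$ and $\mathfrak{g}$ by $\mathbb{Z}^2$, and
\[
  d_i = \dim V_{>0,\,>0} - \dim \mathfrak{g}_{>0,\,>0} \ .
\]
On vector spaces, the relation
$\tilde q_\lambda \tilde s_\mu \simeq s_{\mu_i} q_{\lambda_i}$ is the equality of
the two composites
\[
  V_{\geq 0,\,0} \hookrightarrow V_{\geq 0,\,\geq 0}
  \twoheadrightarrow V_{0,\,\geq 0}
  \qquad \text{and} \qquad
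  V_{\geq 0,\,0} \twoheadrightarrow V_{0,\,0} \hookrightarrow V_{0,\,\geq 0} \ .
\]
For $V = \mathfrak{g}$, all the $d_i$ vanish, in agreement with \cite{Gun}.
\end{example}

\end{document}
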